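# Learning to Control a Linear System with a Trembling Hand: The Exact Constant in the $\sqrt T$ Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the exact asymptotic regret of adaptive linear-quadratic control with Gaussian noise when both system matrices are unknown. The optimal regret over $T$ steps is known to be of order $\sqrt T$, but the available upper and lower bounds differ by factors that depend on the system. We show that the optimal coefficient of $\sqrt T$ is
$$C=2m\sqrt{\operatorname{tr}\big(PWP(\Sigma-W)\big)},$$
where $m$ is the number of inputs, $P$ solves the Riccati equation, $W$ is the noise covariance, and $\Sigma$ is the stationary state covariance under optimal control. No policy improves on $C$ on average under any compactly supported prior with a density. A single certainty equivalence policy, whose inputs tremble briefly and with a designed covariance, attains $C$ at every stabilisable system. It needs neither a stabilising gain nor the noise covariance. This gives the exact asymptotics of both the minimax regret and the Bayes regret. We also show that a policy which does not know $T$ must lose a factor of at least $\sqrt{9/8}$.

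## I. Introduction

Consider a system whose state evolves as $x_{t+1}=Ax_t+Bu_t+w_t$, where $u_t$ is an input and $w_t$ is Gaussian noise. A controller observes the state and pays a quadratic cost for $T$ steps. If it knew $A$ and $B$, it would minimise the average cost by applying a linear feedback $u_t=Kx_t$. When it knows neither matrix, it pays an additional cost, called the *regret*. Each input then has to regulate the state and also reveal the system. This is the linear-quadratic case of Feldbaum's dual control problem [2]. The smallest regret grows as $\sqrt T$, and our aim is to find the coefficient.

### A. Certainty Equivalence and Identifiability

A controller that applies a fixed gain $K$ learns only the matrix $A+BK$. It cannot distinguish $(A,B)$ from $(A-\Delta K,B+\Delta)$, although these two systems usually have different optimal gains. Certainty equivalence, which treats an estimate as the truth, may therefore settle on a wrong gain.

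Our approach resembles that of Karthik and Sundaresan [1], who study how quickly an anomalous arm can be found in a restless bandit. They derive a lower bound in the form of an instance-specific design problem. They attain it by inserting maximum likelihood (ML) estimates into a continuous selection of near-optimal designs. A *trembling hand*, which randomly perturbs each action, makes their system identifiable.

In [1] the tremble is part of the model. In our problem it has a price, and its covariance becomes the variable of the design problem.

### B. Prior Works on the Regret of Linear-Quadratic Control

Regret of order $\sqrt T$, up to logarithmic factors, was obtained by optimism in [3] and by certainty equivalence with input noise in [4], [5]. The work closest to ours is that of Simchowitz and Foster [6]. They prove upper and lower bounds of order $m\sqrt{nT}$, where $n$ is the state dimension, with a gap of logarithmic and system-dependent factors. Three ingredients of our converse appear in their paper: the perturbations $(A-\Delta K,B+\Delta)$, the derivative in Lemma 1, and the regression of the inputs on the states.

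A lower bound of order $\sqrt T$ also appears in [7], and bounds on the expected regret appear in [8]. Ziemann and Sandberg [9] use the van Trees inequality to obtain local minimax lower bounds with explicit system-theoretic constants. Wang and Janson [10] compute the exact asymptotic regret of one particular policy, whose excitation exceeds the order $\sqrt T$. In [11] they prove a bound of order $\sqrt T$ in probability. To the best of our knowledge, no earlier upper bound matches a lower bound over all policies in its leading constant, even for scalar systems.

### C. Prior Works on Self-Tuning Regulators and Input Design

Self-tuning regulation was analysed in [14]. Identification in closed loop is studied in [15], [16], and the former restores it by randomising the controls. For minimum variance regulation, where the regret is logarithmic, sharp constants are given in [17], [18].

Input design for the later performance of a controller is treated in [13]. Colin, Hjalmarsson and Bombois [12] optimise the excitation of certainty equivalence controllers in an approximate model of the regret, and find that the excitation should come at the start. Our policy shares this feature, and our converse shows that no other policy does better to first order.

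### D. Contributions and Key Challenges to Overcome

1. We prove a lower bound with the constant $C$ for arbitrary policies. The difficulty is that a policy learns something whenever it changes its gain, even without deliberate excitation. This information is random and can itself be of order $\sqrt T$. We split the regret, on every sample path, into all the information gathered about $B$ and the error of one estimator. A Gaussian posterior then relates the two terms without loss.

2. We solve the resulting design problem in closed form. The continuous selection, which is an assumption in [1], is explicit here.

3. We construct a policy that attains $C$ in expectation, uniformly on compact sets of stabilisable systems. A rare estimation failure can destabilise the system and dominate the expectation. We control this event without a known stabilising gain.

4. We show that $C$ cannot be attained without knowing the horizon.

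### E. Organisation of the Paper

Section II introduces the model. Section III gives the lower bounds, and Section IV gives the policy and its performance. Section V combines these into the main result, and Section VI concludes. The longer proofs are in Appendices A–E.

## II. Notations and Preliminaries

Let $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, $z_t=(x_t^\top,u_t^\top)^\top$ and $\theta=[A\;\,B]$. The system is
$$x_0=0,\qquad x_{t+1}=\theta z_t+w_t,$$
where the $w_t$ are independent $N(0,W)$ vectors. The cost at time $t$ is $x_t^\top Qx_t+u_t^\top Ru_t$. The matrices $W$, $Q$ and $R$ are fixed and positive definite.

A *policy* chooses $u_t$ as a measurable function of $x_0,u_0,\dots,u_{t-1},x_t$ and of private randomness. It may depend on $T$ unless stated otherwise.

Let $\Theta$ be the open set of stabilisable $\theta$. An *admissible prior* is a probability measure with a Lebesgue density and with compact support in $\Theta$. The letter $c$ denotes a positive constant that may change from line to line. It does not depend on $T$, and it is uniform over the compact subset of $\Theta$ under discussion.

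### A. The Optimal Gain and the Regret

For $\theta\in\Theta$, there is a unique positive definite matrix $P$ satisfying
$$P=Q+K^\top RK+F^\top PF,\tag{1}$$
where
$$\Lambda=R+B^\top PB,\qquad K=-\Lambda^{-1}B^\top PA,\qquad F=A+BK,$$
and the spectral radius of $F$ is less than one [23]. Let $\Sigma$ solve $\Sigma=F\Sigma F^\top+W$. All these matrices are smooth in $\theta$ by the implicit function theorem, since $Y\mapsto Y-F^\top YF$ is invertible. We attach the subscript $\theta$ to them when needed.

The optimal average cost is $\operatorname{tr}(PW)$. The regret of a policy $\pi$ is
$$\mathcal R_T(\pi,\theta)=\mathbb E_\theta^\pi\sum_{t<T}\big(x_t^\top Qx_t+u_t^\top Ru_t\big)-T\operatorname{tr}(PW).$$
Put
$$D_N=\sum_{t<N}(u_t-Kx_t)^\top\Lambda(u_t-Kx_t).$$
Completing the square in (1) and summing over time gives
$$\mathbb E\sum_{t<N}\big(x_t^\top Qx_t+u_t^\top Ru_t\big)=N\operatorname{tr}(PW)+\mathbb ED_N-\mathbb E\,x_N^\top Px_N,\tag{2}$$
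provided the left side is finite.

For an $m\times n$ matrix $L$, write $\|L\|_\theta^2=\operatorname{tr}(\Lambda L\Sigma L^\top)$. Define
$$s(\theta)=\|W^{1/2}PF\Sigma^{1/2}\|_{\mathrm F}=\sqrt{\operatorname{tr}\big(PWP(\Sigma-W)\big)},\qquad C(\theta)=2m\,s(\theta).\tag{3}$$
The function $C$ is continuous. It vanishes only when $F=0$. Since $RK+B^\top PF=0$, this happens only when $A=0$.

### B. Directions That the Optimal Gain Does Not Reveal

Let $K'_\theta[\cdot]$ denote the derivative of $\theta\mapsto K_\theta$.

**Lemma 1** (see [6]). *For every $n\times m$ matrix $\Delta$,*
$$K'_\theta\big[\,[-\Delta K\;\;\Delta]\,\big]=-\Lambda^{-1}\Delta^\top PF.$$

*Proof.* Use dots for derivatives in this direction, so that $\dot F=B\dot K$. Differentiating (1) and using $RK+B^\top PF=0$ gives $\dot P=F^\top\dot PF$. Hence $\dot P=0$. Differentiating $RK+B^\top PF=0$ now gives $\Lambda\dot K+\Delta^\top PF=0$. ∎

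### C. The Gain in Hindsight and the Realised Tremble

The matrix $X_N=\sum_{t<N}x_tx_t^\top$ is almost surely invertible for $N>n$. For any policy, define
$$\bar K_N=\Big(\sum_{t<N}u_tx_t^\top\Big)X_N^{-1},\qquad \Gamma_N=\sum_{t<N}(u_t-\bar K_Nx_t)(u_t-\bar K_Nx_t)^\top.$$
Thus $\bar K_N$ is the fixed gain that best explains the inputs. We call $\Gamma_N$ the *realised tremble*. It includes both deliberate noise and changes of gain.

The least squares residuals are orthogonal to the states. Therefore, for every $m\times n$ matrix $L$,
$$\sum_{t<N}(u_t-Lx_t)(u_t-Lx_t)^\top=\Gamma_N+(\bar K_N-L)X_N(\bar K_N-L)^\top.\tag{4}$$
In particular,
$$D_N=\operatorname{tr}(\Lambda\Gamma_N)+\operatorname{tr}\big(\Lambda(\bar K_N-K)X_N(\bar K_N-K)^\top\big).\tag{5}$$

## III. Converse: Lower Bound

The policies in this section may know $W$ and the prior.

**Proposition 1.** *For every admissible prior $p$ and every sequence of policies $\pi_T$,*
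$$\liminf_{T\to\infty}\frac1{\sqrt T}\int\mathcal R_T(\pi_T,\theta)\,dp(\theta)\ge\int C\,dp.$$

*Proof.* See Appendix A. ∎

### A. The Design Problem Behind $C(\theta)$

The proof rests on the following trade-off. Suppose that $\Gamma_T=\sqrt T\,G$. The first term of (5) is then $\sqrt T\operatorname{tr}(\Lambda G)$. The same matrix $\Gamma_T$ measures the information about the directions in Lemma 1. Since $\bar K_T$ is a function of the data, this limits its accuracy, and the second term of (5) must be about $\sqrt T\,s^2\operatorname{tr}(\Lambda^{-1}G^{-1})$ or more.

Applying the arithmetic–geometric mean inequality to each eigenvalue of $\Lambda^{1/2}G\Lambda^{1/2}$ gives, for $G\succ0$ and $\alpha,\beta>0$,
$$\alpha\operatorname{tr}(\Lambda G)+\beta s^2\operatorname{tr}(\Lambda^{-1}G^{-1})\ge2ms\sqrt{\alpha\beta}.\tag{6}$$
For $\alpha=\beta=1$ and $s>0$, equality holds at
$$G^\star(\theta)=s(\theta)\Lambda_\theta^{-1}.\tag{7}$$

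### B. Policies That Do Not Know the Horizon

**Proposition 2.** *For every admissible prior $p$ and every policy $\pi$ that does not depend on $T$,*
$$\limsup_{T\to\infty}\frac1{\sqrt T}\int\mathcal R_T(\pi,\theta)\,dp(\theta)\ge\sqrt{\frac98}\int C\,dp.$$

*Proof.* See Appendix B. ∎

To be optimal at every horizon, $\bar K_N$ would have to follow the best current estimate of $K$. Moving a long-run average that quickly requires more tremble than (7) allows.

## IV. Achievability

Let $\zeta_0,\dots,\zeta_{T-1}$ be independent $N(0,I_m)$ vectors generated by the controller.

### A. A Search for a Stabilising Gain

We use a switching search of the kind introduced in [19], [20]. Let $\mathcal L_r$ be the set of $m\times n$ matrices with entries in $\{k/r:k\in\mathbb Z,\ |k|\le r^2\}$. The search tries the gains of $\mathcal L_1$ in a fixed order, then those of $\mathcal L_2$, and so on. We call $r$ the *round*.

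A gain $L$ adopted at time $t'$ in round $r$ is kept until the first time $t>t'$ at which
$$\|x_t\|>r\|x_{t'}\|+2^r\log T.$$
At that time the next gain is adopted. The input is $u_t=Lx_t+\zeta_t$ in a search *with tremble*, and $u_t=Lx_t$ in a search *without tremble*.

### B. Policy Based on Certainty Equivalence

Let $N_1=\lceil T^{1/3}\rceil$ and $N_2=\lceil T^{2/3}\rceil$, with $T$ large enough that $N_1+N_2<T$. Split the horizon into consecutive intervals $I_1,I_2,I_3$ of lengths $N_1$, $N_2$ and $T-N_1-N_2$. The ML estimate of $\theta$ from the transitions in $I_i$ is
$$\hat\theta_i=\Big(\sum_{t\in I_i}x_{t+1}z_t^\top\Big)\Big(\sum_{t\in I_i}z_tz_t^\top\Big)^{-1}.$$
Write $\hat K_i$ for its optimal gain.

---

**Policy $\pi_T^\star$**

(1) *Pilot.* On $I_1$, run the search with tremble. Compute $\hat\theta_1$ and the average $\hat W$ of the outer products of its residuals. Evaluate $s$ and $\Lambda$ at $(\hat\theta_1,\hat W)$ to get $\hat s$ and $\hat\Lambda$. Set
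$$\hat G=\max\{\hat s,1/\log T\}\,\hat\Lambda^{-1},\qquad\Omega=\frac{\sqrt T}{N_2}\,\hat G.$$

(2) *Tremble.* On $I_2$, apply $u_t=\hat K_1x_t+\Omega^{1/2}\zeta_t$. Compute $\hat\theta_2$.

(3) *Commit.* On $I_3$, apply $u_t=\hat K_2x_t$.

(4) *Escape rule.* Abandon this schedule if an estimate $\hat\theta_i$ is undefined or not stabilisable, if one of $\|\hat K_1\|,\|\hat K_2\|,\|\hat G\|$ exceeds $T$, or if $\|x_t\|>T$ at a time in $I_2\cup I_3$. In that case, run a fresh search without tremble until the end.

---

The policy uses only $Q$, $R$ and $T$. Item (1) estimates the design (7), item (2) carries it out, and item (3) treats the resulting estimate as the truth.

### C. Results on the Performance of the Policy

Fix a compact set $\Theta_0\subset\Theta$. An event holds *with overwhelming probability* if its complement has probability $O(T^{-k})$ for every $k$, uniformly on $\Theta_0$. We write $Y=\tilde O(a_T)$ if $\|Y\|\le a_T(\log T)^c$ with overwhelming probability. Put $s_T=\max\{s(\theta),1/\log T\}$.

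The first result allows us to neglect rare events.

**Proposition 3.** *Under $\pi_T^\star$, the fourth moment of $\max_{t<T}\|z_t\|$ is at most $T^c$, uniformly on $\Theta_0$. Moreover, $\max_{t\le N_1}\|x_t\|$ and $\max_{t\in I_1}\|u_t\|$ are $\tilde O(1)$.*

*Proof.* See Appendix C. ∎

The next result shows that the ML estimates converge, and that the main error of $\hat\theta_2$ lies in the directions of Lemma 1.

**Proposition 4.** *Under $\pi_T^\star$, with overwhelming probability the escape rule is never invoked. Furthermore, $\max_{t\le T}\|x_t\|=\tilde O(1)$ and*
$$\hat K_1-K=\tilde O(T^{-1/6}),\qquad \hat G-s_T\Lambda^{-1}=\tilde O(T^{-1/6}),\tag{8}$$
$$\hat\theta_2-\theta=[-\Delta K\;\;\Delta]+\tilde O(T^{-1/3}),\tag{9}$$
*where*
$$\Delta=\frac1{N_2}\sum_{t\in I_2}w_t\zeta_t^\top\Omega^{-1/2}=\tilde O(T^{-1/4}).$$

*Proof.* See Appendix D. ∎

**Proposition 5.** *Uniformly over $\theta\in\Theta_0$,*
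$$\mathcal R_T(\pi_T^\star,\theta)\le\big(C(\theta)+o(1)\big)\sqrt T.$$

*Proof.* See Appendix E. ∎

## V. Main Result

**Theorem 1.** *Let $W,Q,R\succ0$, and let $C(\theta)=2m\sqrt{\operatorname{tr}(PWP(\Sigma-W))}$.*

*(a) For every admissible prior $p$,*
$$\lim_{T\to\infty}\frac1{\sqrt T}\inf_\pi\int\mathcal R_T(\pi,\theta)\,dp(\theta)=\int C\,dp.$$

*(b) For every nonempty compact $\Theta_0\subset\Theta$ that is the closure of its interior,*
$$\lim_{T\to\infty}\frac1{\sqrt T}\inf_\pi\sup_{\theta\in\Theta_0}\mathcal R_T(\pi,\theta)=\max_{\Theta_0}C.$$
*In particular, for every $\theta\in\Theta$,*
$$\lim_{\delta\downarrow0}\lim_{T\to\infty}\ \inf_\pi\sup_{\|\theta'-\theta\|\le\delta}\frac{\mathcal R_T(\pi,\theta')}{\sqrt T}=C(\theta).$$

*(c) Every sequence of policies satisfies $\limsup_T\mathcal R_T(\pi_T,\theta)/\sqrt T\ge C(\theta)$ for Lebesgue almost every $\theta\in\Theta$.*

*The sequence $\pi_T^\star$ attains the limits in (a) and (b) for all $p$ and $\Theta_0$ simultaneously.*

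*Proof.* Proposition 5 gives the upper bounds in (a) and (b), and Proposition 1 gives the lower bound in (a). For the lower bound in (b), apply Proposition 1 to the uniform prior on a ball inside $\Theta_0$ on which $C$ is within $\varepsilon$ of its maximum, and let $\varepsilon\downarrow0$. The local statement follows from the continuity of $C$.

Suppose that (c) fails. By countable additivity, there are $\varepsilon>0$, $T_0$, and a set of positive measure inside a compact subset of $\Theta$, on which $\mathcal R_T(\pi_T,\theta)\le(C(\theta)-\varepsilon)\sqrt T$ for all $T\ge T_0$. The uniform prior on this set contradicts Proposition 1. ∎

As an example, take $n=m=1$ and $A=B=Q=R=W=1$. Then $P=(1+\sqrt5)/2$ and $F=P^{-2}$, so $C=2\cdot5^{-1/4}\approx1.337$.

## VI. Concluding Remarks

1. Theorem 1(a) solves the Bayesian dual control problem for this model to first order in the regret. The optimal dual controller has no first-order advantage over a policy that ignores the prior and computes two estimates.

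2. When $A\ne0$, the tremble and the remaining error in the gain each account for half of the optimal regret. The covariance of the tremble is proportional to $(R+B^\top PB)^{-1}$. Restricting $G$ to multiples of the identity would raise the value of the design problem from $2ms$ to $2s\sqrt{\operatorname{tr}\Lambda\,\operatorname{tr}\Lambda^{-1}}$.

3. The results are asymptotic in $T$ for fixed dimensions. The search of Section IV-A is exhaustive, and the lower-order terms it contributes can be very large.

4. We do not claim that the factor $\sqrt{9/8}$ in Proposition 2 is attained. The exact constant for an unknown horizon remains open. Partially observed states and non-Gaussian noise are not covered here.

## Appendix A: Proof of Proposition 1

We first reduce the regret to $D_N$, then simplify (5), and finally bound its two terms jointly.

### A. Removing the End of the Horizon

**Lemma 2.** *Let $\Theta_0\subset\Theta$ be compact and $N=T-\lceil T^{1/4}\rceil$. For all large $T$, all $\theta\in\Theta_0$ and all policies,*
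$$\mathcal R_T(\pi,\theta)\ge\mathbb E_\theta^\pi\min\{D_N,T^{3/4}\}-cT^{1/4}.$$

*Proof.* We may assume that the expected cost is finite. Choose $\kappa\ge2$ with $P\preceq\kappa Q$ on $\Theta_0$. Put $b_t=\mathbb E\,x_t^\top Qx_t$ and $\sigma_t=b_t+\dots+b_{T-1}$.

Suppose that $\kappa b_t\le\sigma_t$ for some $t\in[N,T-1]$. Then $\mathbb E\,x_t^\top Px_t\le\sigma_t$. Apply (2) at time $t$ and add the remaining cost, which is at least $\sigma_t$. The total expected cost is then at least $t\operatorname{tr}(PW)+\mathbb ED_t$. This is at least $N\operatorname{tr}(PW)+\mathbb ED_N$, which proves the claim.

Otherwise $\sigma_{t+1}\le(1-1/\kappa)\sigma_t$ throughout this range. Since $\sigma_{T-1}\ge\operatorname{tr}(QW)$, we get $\sigma_N\ge\operatorname{tr}(QW)e^{(T-N-1)/\kappa}$. The regret then exceeds $T^{3/4}$ for large $T$. ∎

### B. The Empirical State Covariance

In the next two lemmas, $\theta$ is drawn from an admissible prior $p$. The time $N$ tends to infinity along a sequence, and the policy may vary along that sequence.

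**Lemma 3.** *Suppose that $D_N=O_P(\sqrt N)$. Then $X_N/N-\Sigma\to0$ in probability, $\bar K_N-K=O_P(N^{-1/4})$, and*
$$\frac{D_N}{\sqrt N}=\frac{\operatorname{tr}(\Lambda\Gamma_N)}{\sqrt N}+\sqrt N\,\|\bar K_N-K\|_\theta^2+o_P(1).\tag{10}$$

*Proof.* Put $v_t=u_t-Kx_t$, so that $x_{t+1}=Fx_t+Bv_t+w_t$. Let $x_0^\circ=0$ and $x_{t+1}^\circ=Fx_t^\circ+w_t$. Young's convolution inequality gives
$$\sum_{t<N}\|x_t-x_t^\circ\|^2\le\Big(\sum_{k\ge0}\|F^kB\|\Big)^2\sum_{t<N}\|v_t\|^2=O_P(\sqrt N).$$
The empirical covariance of the stable autoregression $x_t^\circ$ tends to $\Sigma$. By Cauchy–Schwarz, so does $X_N/N$. The other assertions follow from (5), whose two terms are nonnegative. ∎

### C. The Trade-off Between Tremble and Estimation Error

We use Anderson's inequality [22]: if $g$ is a centred Gaussian vector and $\mathcal S$ is a symmetric convex set, then $\mathbb P(g-y\in\mathcal S)\le\mathbb P(g\in\mathcal S)$ for every $y$. Combining it with local Gaussian priors and truncated losses is a classical device in local asymptotic minimax theory [21, Ch. 8].

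**Lemma 4.** *Suppose that $D_N=O_P(\sqrt N)$. Let $\tilde K_N$ be any $m\times n$ matrix computed from $x_0,u_0,\dots,u_{N-1},x_N$, and let $\alpha,\beta>0$. If*
$$U_N=\alpha\frac{\operatorname{tr}(\Lambda\Gamma_N)}{\sqrt N}+\beta\sqrt N\,\|\tilde K_N-K\|_\theta^2$$
*converges in distribution to $U$, then $\mathbb EU\ge\sqrt{\alpha\beta}\int C\,dp$.*

*Proof.* **Step 1: a conditionally Gaussian prior.** Fix $\varepsilon>0$. In an auxiliary experiment, draw $\theta_0\sim p$ and set
$$\theta=\theta_0+(\varepsilon\sqrt N)^{-1/2}W^{1/2}\Xi,$$
where $\Xi$ has independent standard normal entries and is independent of $\theta_0$. Run the same policy on $\theta$.

Translation is continuous in $L^1$, so the law of $\theta$ tends to $p$ in total variation. The joint laws of $\theta$ and the trajectory in the two experiments therefore differ by $o(1)$ in total variation. Thus $U_N$ has the same limit in the auxiliary experiment, and Lemma 3 remains valid there. The event $\theta\notin\Theta$ has vanishing probability and may be ignored.

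We work in the auxiliary experiment from now on. A subscript $0$ means evaluation at $\theta_0$. Put $a=\operatorname{tr}(\Lambda_0\Gamma_N)/\sqrt N$ and
$$U_N^0=\alpha a+\beta\sqrt N\,\big\|\tilde K_N-K_0-K_0'[\theta-\theta_0]\big\|_{\theta_0}^2.$$
We have $\theta-\theta_0=O_P(N^{-1/4})$. Hence the Taylor remainder of $K$ is $O_P(N^{-1/2})$, and the quadratic forms at $\theta$ and $\theta_0$ agree within a factor $1+o_P(1)$. Since $U_N$ is bounded in probability, $U_N^0-U_N=o_P(1)$. Thus $U_N^0$ also converges in distribution to $U$.

**Step 2: the posterior.** Let $\mathcal G$ be generated by $\theta_0$ and the data up to $x_N$. As a function of $\theta$, the likelihood under any policy is proportional to
$$\exp\Big(-\tfrac12\sum_{t<N}(x_{t+1}-\theta z_t)^\top W^{-1}(x_{t+1}-\theta z_t)\Big).$$
Complete the square. Given $\mathcal G$, the matrix $N^{1/4}(\theta-\mathbb E[\theta\mid\mathcal G])$ has the law of $W^{1/2}\Xi'S^{-1/2}$, where $\Xi'$ is a standard normal matrix and
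$$S=\varepsilon I+\frac1{\sqrt N}\sum_{t<N}z_tz_t^\top.$$
Hence $U_N^0=\alpha a+\beta\|y-g\|_{\theta_0}^2$, where $a$ and $y$ are $\mathcal G$-measurable and $g$ has the conditional law of $K_0'[W^{1/2}\Xi'S^{-1/2}]$.

Define a positive semidefinite matrix $H$, depending on $\theta_0$, by
$$h^\top Hh=\mathbb E_w\big\|K_0'[wh^\top]\big\|_{\theta_0}^2,\qquad h\in\mathbb R^{n+m},\quad w\sim N(0,W).$$
The columns of $W^{1/2}\Xi'$ are independent copies of $w$. Therefore
$$v:=\mathbb E\big[\|g\|_{\theta_0}^2\mid\mathcal G\big]=\operatorname{tr}(HS^{-1})\le c/\varepsilon.$$
Since $g$ is conditionally Gaussian, $\mathbb E[\|g\|_{\theta_0}^4\mid\mathcal G]\le3v^2$.

Fix $M>0$. If $\alpha a\le M/2$, Anderson's inequality and the bound $\min\{x,M/2\}\ge x-x^2/(2M)$ give
$$\mathbb E[\min\{U_N^0,M\}\mid\mathcal G]\ge\alpha a+\mathbb E\big[\min\{\beta\|g\|_{\theta_0}^2,M/2\}\mid\mathcal G\big]\ge\alpha a+\beta v-\frac{c}{\varepsilon^2M}.$$
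If $\alpha a>M/2$, the left side is at least $M/2$. In both cases,
$$\mathbb E[\min\{U_N^0,M\}\mid\mathcal G]\ge\min\{\alpha a+\beta v,M/2\}-\frac{c}{\varepsilon^2M}.\tag{11}$$

**Step 3: the realised tremble bounds the information.** Let $V=[-\bar K_N\;\;I_m]^\top$. Then $V^\top z_t=u_t-\bar K_Nx_t$, and so
$$G:=V^\top SV=\frac{\Gamma_N}{\sqrt N}+\varepsilon V^\top V.$$
The matrix $S^{1/2}VG^{-1}V^\top S^{1/2}$ is an orthogonal projection. Hence $S^{-1}\succeq VG^{-1}V^\top$, and
$$v\ge\operatorname{tr}(V^\top HVG^{-1}).$$

By Lemma 3, $V-V_0\to0$ in probability, where $V_0=[-K_0\;\;I_m]^\top$. For $b\in\mathbb R^m$, Lemma 1 with $\Delta=wb^\top$ gives
$$b^\top V_0^\top HV_0b=(b^\top\Lambda_0^{-1}b)\;\mathbb E_w\big[w^\top P_0F_0\Sigma_0F_0^\top P_0w\big]=s_0^2\,b^\top\Lambda_0^{-1}b.$$
Let $\bar s^2$ be the smallest eigenvalue of $\Lambda_0^{1/2}V^\top HV\Lambda_0^{1/2}$, with $\bar s\ge0$. Then $\bar s=s_0+o_P(1)$ and $v\ge\bar s^2\operatorname{tr}(\Lambda_0^{-1}G^{-1})$. Also,
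$$a=\operatorname{tr}(\Lambda_0G)-\varepsilon\operatorname{tr}(\Lambda_0V^\top V).$$
Applying (6) on each sample path, with $\bar s$ in place of $s$, yields
$$\alpha a+\beta v\ge\sqrt{\alpha\beta}\,C(\theta_0)-c\varepsilon-o_P(1).$$

The minimum on the right of (11) lies in $[0,M/2]$. Taking expectations and letting $N\to\infty$, we obtain, for all large $M$,
$$\mathbb EU\ge\mathbb E\min\{U,M\}\ge\sqrt{\alpha\beta}\int C\,dp-c\varepsilon-\frac{c}{\varepsilon^2M}.$$
Let $M\to\infty$ and then $\varepsilon\downarrow0$. ∎

### D. Completing the Proof of Proposition 1

Let $\rho$ be the lower limit in the proposition. Assume that it is finite, and pass to a subsequence that attains it. With $N=T-\lceil T^{1/4}\rceil$, Lemma 2 gives
$$\limsup\ \mathbb E\min\{D_N/\sqrt N,M\}\le\rho\qquad\text{for every }M>0.\tag{12}$$
Thus $D_N/\sqrt N$ is bounded in probability. Along a further subsequence it converges in distribution to some $U$, and (12) implies $\mathbb EU\le\rho$. By (10) and Lemma 4, with $\tilde K_N=\bar K_N$ and $\alpha=\beta=1$, we have $\mathbb EU\ge\int C\,dp$. ∎

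## Appendix B: Proof of Proposition 2

Let $\rho$ be the upper limit in the proposition, and assume that it is finite. The policy is fixed, and $T-\lceil T^{1/4}\rceil$ takes every large integer value. Hence (12) holds along all integers $N$.

Fix $q>1$ and an integer $J\ge1$. For $j=0,\dots,J$, put $t_j=\lfloor q^{2j}N\rfloor$ and
$$a_j=\frac{\operatorname{tr}(\Lambda\Gamma_{t_j})}{\sqrt{t_j}},\qquad y_j=t_j^{1/4}\Lambda^{1/2}(\bar K_{t_j}-K)\Sigma^{1/2}.$$
By Lemma 3, these variables converge jointly in distribution along a subsequence. We use the same letters for the limits. All norms below are Frobenius norms. By (10) and (12),
$$\mathbb Ea_j+\mathbb E\|y_j\|^2\le\rho.\tag{13}$$

### A. The Cost of Moving the Gain in Hindsight

Fix $j\ge1$. Write $L=\bar K_{t_j}-\bar K_{t_{j-1}}$, $X=X_{t_{j-1}}$, $X'=X_{t_j}-X$ and $e_t=u_t-\bar K_{t_j}x_t$. By (4),
$$\sum_{t<t_{j-1}}e_te_t^\top=\Gamma_{t_{j-1}}+LXL^\top.$$
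The sum of $e_tx_t^\top$ is $-LX$ over $t<t_{j-1}$ and zero over $t<t_j$. It therefore equals $LX$ over $t_{j-1}\le t<t_j$. Regressing $e_t$ on $x_t$ in this last interval shows that the sum of $e_te_t^\top$ there is at least $LX(X')^{-1}XL^\top$. Thus
$$\Gamma_{t_j}-\Gamma_{t_{j-1}}\succeq L\big(X+X(X')^{-1}X\big)L^\top.$$
By Lemma 3, the matrix in parentheses is $t_j(\Sigma+o_P(1))/(q^2-1)$. The limits therefore satisfy, almost surely,
$$\|y_j-\sqrt q\,y_{j-1}\|^2\le(q^2-1)(a_j-a_{j-1}/q).\tag{14}$$

### B. An Extrapolated Estimator

Let $\gamma=1/(5(q-1))$. Apply Lemma 4 at time $t_j$ to the estimator $(1+\gamma)\bar K_{t_j}-\gamma\bar K_{t_{j-1}}$. With $\tilde y_j=(1+\gamma)y_j-\gamma\sqrt q\,y_{j-1}$, it gives
$$\alpha\,\mathbb Ea_j+\beta\,\mathbb E\|\tilde y_j\|^2\ge\sqrt{\alpha\beta}\int C\,dp\qquad\text{for all }\alpha,\beta>0.\tag{15}$$
Expanding the square,
$$\|\tilde y_j\|^2=(1+\gamma)\|y_j\|^2-\gamma q\|y_{j-1}\|^2+\gamma(1+\gamma)\|y_j-\sqrt q\,y_{j-1}\|^2.$$

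Let $\bar a$ and $\bar b$ be the averages of $\mathbb Ea_j$ and $\mathbb E\|y_j\|^2$ over $1\le j\le J$. By (13), shifting the index changes either average by at most $\rho/J$. Using (14), we get, for fixed $q$,
$$\frac1J\sum_{j=1}^J\mathbb E\|\tilde y_j\|^2\le\frac45\,\bar b+\kappa_q\bar a+O(1/J),\qquad\kappa_q=\frac{(5q-4)(q+1)}{25q}.$$
Take $\beta=5/4$ and $\alpha=1-5\kappa_q/4$, which is positive for $q$ near $1$. Averaging (15) gives
$$\sqrt{\alpha\beta}\int C\,dp\le\bar a+\bar b+O(1/J)\le\rho+O(1/J).$$
Let $J\to\infty$ and then $q\downarrow1$. Then $\kappa_q\to2/25$, $\alpha\to9/10$ and $\alpha\beta\to9/8$. ∎

## Appendix C: Proof of Proposition 3

By (1), $F^\top PF\preceq P-Q$. Hence $(A+BL)^\top P(A+BL)\preceq P-Q/2$ whenever $L$ is close enough to $K$. By compactness, there are $\delta>0$, $c_1$ and $\lambda<1$ such that
$$\|(A+BL)^k\|\le c_1\lambda^k\qquad\text{for }k\ge0,\ \theta\in\Theta_0,\ \|L-K_\theta\|\le\delta.\tag{16}$$

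Put
$$\omega=\max\Big\{1,\ \max_{t<T}\frac{\|w_t\|+\|\zeta_t\|}{\log T}\Big\}.$$
For $y\ge1$, Gaussian tail bounds give $\mathbb P(\omega>y)\le cT\exp(-y^2\log^2T/c)$. In particular, $\omega=1$ with overwhelming probability.

Consider a search, with or without tremble, that starts at a time $t_0$. For all $r$ above a constant, $\mathcal L_r$ contains a gain within $\delta$ of $K_\theta$. If this gain is adopted at time $t'$, then (16) gives
$$\|x_t\|\le c_1\|x_{t'}\|+c_2\,\omega\log T$$
for as long as it is applied. It is never dropped if $r\ge c_1$ and $2^r\ge c_2\omega$. The search therefore never goes beyond round $r^*=\lceil c+\log_2\omega\rceil$.

At most $r^*(2(r^*)^2+1)^{mn}$ gains are tried. During the use of any one of them, including the step after which it is dropped, $\|x_t\|+\log T$ grows by a factor of at most $c\,4^{r^*}$. Consequently, throughout the search and at its final state,
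$$\|x_t\|,\ \|u_t\|\le Y(\|x_{t_0}\|+\log T),\qquad Y=\exp\{c(1+\log\omega)^c\}.\tag{17}$$
By the tail bound on $\omega$, every moment of $Y$ is bounded uniformly in $T$. Applying (17) to the pilot on the event $\omega=1$ proves the second assertion.

After the pilot and before an escape, $\|x_t\|\le T$ and $\|u_t\|\le T^2+\sqrt T\,\omega\log T$. The state at the time of an escape is therefore at most $cT^2(Y+\omega)$. Applying (17) to the fresh search gives $\max_{t<T}\|z_t\|\le cT^2Y(Y+\omega)$. This proves the first assertion. ∎

## Appendix D: Proof of Proposition 4

We begin with three estimates for an interval $I\in\{I_1,I_2,I_3\}$. Let $g_t$ stand for $w_t$ or $\zeta_t$. Let $y_t$ be determined before $g_t$ is drawn, with $\max_{t\in I}\|y_t\|=\tilde O(1)$. Then
$$\sum_{t\in I}g_ty_t^\top=\tilde O(\sqrt{|I|}),\qquad\sum_{t\in I}\big(g_tg_t^\top-\mathbb Eg_tg_t^\top\big)=\tilde O(\sqrt{|I|}).\tag{18}$$
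For the first estimate, replace $y_t$ by zero whenever its norm exceeds $(\log T)^c$. Each entry of the resulting sum is sub-Gaussian with variance factor $c|I|(\log T)^{2c}$. The second estimate is the usual tail bound for Gaussian quadratic forms.

If the states and inputs on $I$ are $\tilde O(1)$, then expanding $x_{t+1}=\theta z_t+w_t$ and using (18) gives, with overwhelming probability,
$$\sum_{t\in I}x_tx_t^\top\succeq\tfrac12|I|\,W.\tag{19}$$

### A. The Pilot

Let $L_t$ be the gain in use at time $t$, and put $Z=\sum_{t\in I_1}z_tz_t^\top$. By Proposition 3, $x_t$ and $L_tx_t$ are $\tilde O(1)$ uniformly on $I_1$. Both are determined before $\zeta_t$. By (18), uniformly over unit vectors $h=(a^\top,b^\top)^\top$,
$$h^\top Zh=\sum_{t\in I_1}(a^\top x_t+b^\top L_tx_t)^2+N_1\|b\|^2+\tilde O(\sqrt{N_1}).$$
On the other hand, (19) gives
$$\tfrac12N_1\,a^\top Wa\le2\sum_{t\in I_1}(a^\top x_t+b^\top L_tx_t)^2+\tilde O(N_1)\|b\|^2.$$
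Since $\|a\|^2+\|b\|^2=1$, these two relations imply $Z^{-1}=\tilde O(1/N_1)$. Hence
$$\hat\theta_1-\theta=\Big(\sum_{t\in I_1}w_tz_t^\top\Big)Z^{-1}=\tilde O(T^{-1/6}).$$
By (18), also $\hat W-W=\tilde O(T^{-1/6})$.

The set $\Theta$ is open, and $K$, $\Lambda^{-1}$ and $s$ are locally Lipschitz in $(\theta,W)$. This proves (8) and shows that the pilot estimates cause no escape, with overwhelming probability. Since $s_T\ge1/\log T$, it also gives
$$\Omega^{1/2}=\tilde O(T^{-1/12}),\qquad\Omega^{-1/2}=\tilde O(T^{1/12}).$$

### B. The Tremble

On $I_2$, with $F_1=A+B\hat K_1$,
$$x_{t+1}=F_1x_t+B\Omega^{1/2}\zeta_t+w_t.$$
By (8) and (16), the states remain $\tilde O(1)$, so they cause no escape.

The pair $(x_t,\zeta_t)$ is an invertible linear function of $z_t$, and this function does not change on $I_2$. Write $\hat\theta_2=[\hat A\;\,\hat B]$. Then $[\hat A+\hat B\hat K_1\;\;\hat B\Omega^{1/2}]$ is the least squares coefficient of $x_{t+1}$ on $(x_t,\zeta_t)$.

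Put $X=\sum_{t\in I_2}x_tx_t^\top$. By (18), the Gram matrix of this regression is $\operatorname{diag}(X,N_2I_m)+\tilde O(N_2^{1/2})$. By (19), its inverse is
$$\operatorname{diag}(X^{-1},N_2^{-1}I_m)+\tilde O(N_2^{-3/2}).$$
Using (18) once more,
$$(\hat A-A)+(\hat B-B)\hat K_1=\tilde O(T^{-1/3}),\qquad(\hat B-B)\Omega^{1/2}=\frac1{N_2}\sum_{t\in I_2}w_t\zeta_t^\top+\tilde O(T^{-2/3}).$$
Thus $\Delta=\tilde O(T^{-1/4})$ and $\hat B-B=\Delta+\tilde O(T^{-7/12})$. Together with (8), this gives $\hat A-A=-\Delta K+\tilde O(T^{-1/3})$, which proves (9).

In particular, $\hat\theta_2\in\Theta$ with overwhelming probability, and $\hat K_2-K=\tilde O(T^{-1/4})$. By (16), the states remain $\tilde O(1)$ on $I_3$ as well, and no escape occurs. ∎

## Appendix E: Proof of Proposition 5

By Proposition 3, the expected cost is finite. Hence (2) gives $\mathcal R_T(\pi_T^\star,\theta)\le\mathbb ED_T$. We evaluate the contribution of each interval to $D_T$.

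*The interval $I_1$.* By Proposition 3, its contribution is $\tilde O(T^{1/3})$.

*The interval $I_2$.* Here $u_t-Kx_t=(\hat K_1-K)x_t+\Omega^{1/2}\zeta_t$. By (8), the squares of the first term sum to $\tilde O(T^{1/3})$. By (18),
$$\sum_{t\in I_2}\zeta_t^\top\Omega^{1/2}\Lambda\Omega^{1/2}\zeta_t=\sqrt T\operatorname{tr}(\Lambda\hat G)+\tilde O(T^{1/6}).$$
Bounding the cross term by Cauchy–Schwarz, the contribution is $\sqrt T\operatorname{tr}(\Lambda\hat G)+\tilde O(T^{5/12})$.

*The interval $I_3$.* Put $X=\sum_{t\in I_3}x_tx_t^\top$ and $F_2=A+B\hat K_2$. By (18),
$$X=F_2XF_2^\top+|I_3|W+\tilde O(\sqrt T).$$
Since $X=\tilde O(T)$ and $F_2-F=\tilde O(T^{-1/4})$, we get $X-FXF^\top=TW+\tilde O(T^{3/4})$. Therefore $X=T\Sigma+\tilde O(T^{3/4})$. By (9), Lemma 1 and Taylor's theorem,
$$\hat K_2-K=-\Lambda^{-1}\Delta^\top PF+\tilde O(T^{-1/3}).$$
With $\Phi=PF\Sigma F^\top P$, the contribution is thus
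$$\operatorname{tr}\big(\Lambda(\hat K_2-K)X(\hat K_2-K)^\top\big)=T\operatorname{tr}(\Lambda^{-1}\Delta^\top\Phi\Delta)+\tilde O(T^{5/12}).$$

Let $\mathcal E$ be the event that $\hat G$ is defined and $\|\hat G-s_T\Lambda^{-1}\|\le T^{-1/7}$. This event depends only on the pilot. By (8) and the three estimates above, with overwhelming probability,
$$D_T\le\mathbf 1_{\mathcal E}\Big[\sqrt T\operatorname{tr}(\Lambda\hat G)+T\operatorname{tr}(\Lambda^{-1}\Delta^\top\Phi\Delta)\Big]+T^{5/12}(\log T)^c.\tag{20}$$
The right side is nonnegative. By Proposition 3 and Cauchy–Schwarz, the event on which (20) fails contributes $o(1)$ to $\mathbb ED_T$.

Given the pilot, the vectors $w_t$ and $\zeta_t$, $t\in I_2$, are independent and centred. Since $\operatorname{tr}(\Phi W)=s^2$, we have on $\mathcal E$
$$\mathbb E[\Delta^\top\Phi\Delta\mid\text{pilot}]=\operatorname{tr}(\Phi W)\,(N_2\Omega)^{-1}=\frac{s^2}{\sqrt T}\,\hat G^{-1}.$$
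Taking expectations in (20),
$$\frac{\mathbb ED_T}{\sqrt T}\le\mathbb E\Big[\mathbf 1_{\mathcal E}\big(\operatorname{tr}(\Lambda\hat G)+s^2\operatorname{tr}(\Lambda^{-1}\hat G^{-1})\big)\Big]+o(1)\le m\Big(s_T+\frac{s^2}{s_T}\Big)+o(1).$$
Finally, $s_T\le s+1/\log T$ and $s^2/s_T\le s$. The right side is therefore at most $2ms+o(1)$, uniformly on $\Theta_0$. ∎
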